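\documentclass[11pt,a4paper]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}

\title{On Loewy Lengths of Fixpoint Algebras and of Centres of Frobenius Group Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A(q,n,e)$ be the fixpoint algebra of Breuer, H\'ethelyi, Horv\'ath and K\"ulshammer. They proved that its Loewy length is at most $\lfloor n(q-1)/m\rfloor+1$, where $m$ is the least number of powers of $q$ whose sum is divisible by $e$. We determine how far the Loewy length can fall below this bound: the largest possible difference is $\lfloor(\sqrt n-1)^2\rfloor$ for $n\neq4$, and $0$ for $n=4$. We also show that for every fixed $q$ the bound can fail by a fixed positive proportion for arbitrarily large $n$. For prime $q$, these are results on centres of modular group algebras of Frobenius groups.
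\end{abstract}

\section{Introduction}

The Loewy length $LL(Z(B))$ of the centre of a block $B$ is an invariant of derived equivalence. Okuyama \cite{Oku} bounded it by the order of a defect group, and stronger bounds were found by K\"ulshammer, Otokita and Sambale \cite{KOS,KS}. Its exact value is difficult to find even for the group $\mathbb{F}_{p^n}\rtimes C_e$, where $C_e\leq\mathbb{F}_{p^n}^{\times}$ acts by multiplication.

To study this case, Breuer, H\'ethelyi, Horv\'ath and K\"ulshammer \cite{BHHK1} introduced the following algebras. Let $k$ be a field, let $q\geq2$ and $n\geq1$ be integers, and let $e$ be a positive divisor of $q^n-1$. Then $A(q,n,e)$ is the subalgebra of $k[X_0,\dots,X_{n-1}]/(X_0^q,\dots,X_{n-1}^q)$ spanned by the monomials $X_0^{w_0}\cdots X_{n-1}^{w_{n-1}}$ with
\[
w_0+w_1q+\dots+w_{n-1}q^{n-1}\equiv0\pmod e .
\]
Let $m=m(q,e)$ be the least positive number of powers of $q$, with repetitions allowed, whose sum is divisible by $e$. It is shown in \cite{BHHK1} that
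\begin{equation}\label{eq:bound}
LL(A(q,n,e))\leq\left\lfloor\frac{n(q-1)}{m}\right\rfloor+1 .
\end{equation}
Equality is proved in \cite{BHHK1,BHHK2} for many families of parameters, including all those with $n\leq3$. On the other hand, \cite{BHHK2} contains examples in which the inequality is strict. This leaves the problem of how large the difference
\[
\delta(q,n,e):=\left\lfloor\frac{n(q-1)}{m}\right\rfloor+1-LL(A(q,n,e))
\]
can be, and in particular whether $m$ determines the Loewy length up to a bounded error. In the earlier examples known to us the difference is at most $1$.

We solve this problem by finding the maximum of $\delta$ for every $n$.

\begin{theorem}\label{th:A}
Fix $n\geq1$. Then
\[
\max_{q,e}\ \delta(q,n,e)=
\begin{cases}
\lfloor(\sqrt n-1)^2\rfloor & \text{if } n\neq4,\\
0 & \text{if } n=4.
\end{cases}
\]
If $n$ is not an even square, then the maximum is attained for infinitely many primes $q$.
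\end{theorem}

In the extremal examples $q$ grows with $n$. A different construction shows that a difference which is linear in $n$ occurs for each fixed $q$ as well.

\begin{theorem}\label{th:B}
Fix $q\geq2$. There are positive integers $n_0,m_0$ and a real number $\varepsilon>0$ with the following property. For every sufficiently large multiple $n$ of $n_0$ there is a divisor $e$ of $q^n-1$ such that $m(q,e)=m_0$ and
\[
LL(A(q,n,e))\leq(1-\varepsilon)\frac{n(q-1)}{m_0}+1 .
\]
\end{theorem}

Together with Lemma~\ref{lm:centre}, these theorems give the following statement about group algebras.

\begin{corol}
Let $k$ be algebraically closed of characteristic $p$ and let $G=\mathbb{F}_{p^n}\rtimes C_e$. Then
\[
0\leq\left\lfloor\frac{n(p-1)}{m(p,e)}\right\rfloor+1-LL(Z(kG))\leq\lfloor(\sqrt n-1)^2\rfloor .
\]
If $n$ is not an even square, then the upper bound is attained in infinitely many characteristics. For every fixed $p$ the middle term is unbounded, and it grows linearly in $n$ along a suitable sequence of such groups.
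\end{corol}

Two of our ingredients come from earlier work. The device of multiplying all cyclic shifts of a monomial of least degree is from \cite{BHHK1}. Lemma~\ref{lm:tables} is a form of de Bruijn's description \cite{dB} of vanishing sums of roots of unity whose order has two prime divisors. Multisets that satisfy several such vanishing conditions at once, like those in Section~\ref{sec:fixed}, were studied by {\L}aba and Marshall \cite{LM}.

\section{Preliminaries}

\subsection{Words and the radical}

We identify a vector $w=(w_0,\dots,w_{n-1})$ with the element $\sum_iw_ix^i$ of $\Q[x]/(x^n-1)$, and we read its indices modulo $n$. Put $|w|=\sum_iw_i$ and $\one=(1,\dots,1)$, so that $w\cdot\one=|w|\one$. Since $q^n\equiv1\pmod e$, the set
\[
\I=\{w\in\Z[x]/(x^n-1)\mid w(q)\equiv0 \bmod e\}
\]
is an ideal of $\Z[x]/(x^n-1)$.

A \emph{word} is a non-zero element of $\I$ with non-negative entries, and $|w|$ is its \emph{weight}. The \emph{rotations} $x^iw$ of a word are words, the vector $(q-1)\one$ is a word, and $m$ is the least weight of a word. Let $L=L(q,n,e)$ be the largest number of words, with repetitions allowed, whose sum is $(q-1)\one$.

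The next two lemmas are essentially contained in \cite{BHHK1}. We include their short proofs.

\begin{lemma}\label{lm:words}
We have $LL(A(q,n,e))=L+1$. Hence $\delta(q,n,e)=\lfloor n(q-1)/m\rfloor-L\geq0$.
\end{lemma}

\begin{proof}
The radical of $A(q,n,e)$ is spanned by its non-constant monomials, and their exponent vectors are the words with all entries at most $q-1$. A product of such monomials is non-zero if and only if the sum $v$ of their exponent vectors has all entries at most $q-1$. In that case $(q-1)\one-v$ is zero or a word, and it can be added to the last summand. Thus the $L$-th power of the radical is its last non-zero power. Comparing weights gives $Lm\leq n(q-1)$.
\end{proof}

\begin{lemma}\label{lm:centre}
Let $k$ be algebraically closed of characteristic $p$ and let $G=V\rtimes H$, where $V=\mathbb{F}_{p^n}$ and $H\leq\mathbb{F}_{p^n}^{\times}$ has order $e$. Then $LL(Z(kG))=LL(A(p,n,e))$.
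\end{lemma}

\begin{proof}
A generator of $H$ acts on $J(kV)/J(kV)^2\cong k\otimes_{\mathbb{F}_p}V$ with eigenvalues $\zeta^{p^i}$ for $0\leq i<n$, where $\zeta$ has order $e$. Lift a basis of eigenvectors to eigenvectors $X_i\in J(kV)$. These generate $kV$ and satisfy $X_i^p=0$. By dimension they satisfy no further relations, so $(kV)^H\cong A(p,n,e)$.

The class sums of $G$ outside $kV$ are the elements $\widehat Vh$ with $1\neq h\in H$, where $\widehat V=\sum_{v\in V}v$. Any two of these have product zero, and each of them annihilates $J(kV)$. Hence $J(Z(kG))^i=J((kV)^H)^i$ for all $i\geq2$. Since $J((kV)^H)\neq0$, the two Loewy lengths agree.
\end{proof}

\subsection{Orbits of fractions}

In this subsection $s\geq3$, and $\alpha=1-sc$ for a positive integer $c$ coprime to $s$. If $s\equiv2\pmod4$, we also assume that $\alpha\equiv3\pmod8$. For a prime $\ell$ dividing $s$ and an integer $o\geq1$, the usual formula for lifting exponents gives
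\begin{equation}\label{eq:lte}
v_\ell(\alpha^o-1)=
\begin{cases}
v_\ell(s)+v_\ell(o)+1 & \text{if $\ell=2$, $s\equiv2 \bmod 4$ and $o$ is even},\\
v_\ell(s)+v_\ell(o) & \text{otherwise}.
\end{cases}
\end{equation}

\begin{lemma}\label{lm:orbit}
Let $\gamma\in\Q\setminus\Z$, and suppose that every prime dividing the denominator $d$ of $\gamma$ divides $s$. Let $o$ be the order of $\alpha$ modulo $d$. Then the mean of the fractional parts of $\gamma,\alpha\gamma,\dots,\alpha^{o-1}\gamma$ is at least $1/s$.
\end{lemma}

\begin{proof}
Put $g=\gcd(s,d)$. The fractional parts are $o$ distinct fractions with denominator $d$, whose numerators are positive and congruent to each other modulo $g$. Their mean $\mu$ therefore satisfies
\[
\mu\geq\frac1d\left(1+\frac{g(o-1)}2\right).
\]
As $d$ divides $\alpha^o-1$, it follows from \eqref{eq:lte} that $d$ divides $2go$. Moreover, $d$ divides $go$ unless $s\equiv2\pmod4$ and $o$ is even.

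If $d$ divides $go$, then
\[
\mu\geq\frac1o\cdot\frac1g+\frac{o-1}o\cdot\frac12\geq\frac1s .
\]
Otherwise $s\geq6$ and $o\geq2$, and we obtain
\[
\mu\geq\frac1o\cdot\frac1{2s}+\frac{o-1}o\cdot\frac14\geq\frac1{4s}+\frac18\geq\frac1s .\qedhere
\]
\end{proof}

\section{The largest difference for a given $n$}

We prove Theorem~\ref{th:A} by first bounding $\delta$ from above and then constructing parameters which meet the bound.

\subsection{The upper bound}

\begin{propn}\label{pr:upper}
For all $q,n,e$ we have $\delta(q,n,e)\leq(\sqrt n-1)^2$. Moreover $\delta(q,4,e)=0$.
\end{propn}

\begin{proof}
Let $c$ be the least positive integer with $c\one\in\I$, and let $f$ be a word of weight $m$. Both $(q-1)\one$ and $f\cdot\one=m\one$ lie in $\I$, so $c$ divides $q-1$ and $m$. Write
\[
m=sc,\qquad q-1=(ts+j)c\quad\text{with }0\leq j<s .
\]
The word $c\one$ has weight $nc$, so $s\leq n$.

Now $(q-1)\one$ is the sum of $t$ copies of each of $f,xf,\dots,x^{n-1}f$ and $j$ copies of $c\one$. Hence $L\geq nt+j$, and Lemma~\ref{lm:words} gives
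\begin{equation}\label{eq:upper}
\delta(q,n,e)\leq\left\lfloor\frac{nj}s\right\rfloor-j\leq\frac{(s-1)(n-s)}s=n+1-s-\frac ns\leq(\sqrt n-1)^2 .
\end{equation}

Let $n=4$. Then $\lfloor4j/s\rfloor-j=0$ unless $s=2$ and $j=1$, in which case it equals $1$. In that case it suffices to write $c\one$ as a sum of two words. As $|f|=2c$, we have
\[
(1+x^2)f=(c+d,\,c-d,\,c+d,\,c-d)
\]
for an integer $d$ with $|d|\leq c$. If $d=0$, then $c\one=f+x^2f$.

Suppose that $d\neq0$, and note that $(d,-d,d,-d)\in\I$. Since $q-x\in\I$ and $q-1=(2t+1)c$, the ideal $\I$ also contains
\[
(1+x^2)(q-x)-tc\one=(y,\,c-y,\,y,\,c-y),\qquad y=q-tc .
\]
After subtracting a multiple of $(d,-d,d,-d)$ we obtain an element $w\in\I$ of this shape with $0\leq y<|d|\leq c$. Then $w$ is a word and $w+xw=c\one$.
\end{proof}

\subsection{The extremal parameters}

Fix an integer $s$ with $3\leq s\leq n$. We shall arrange that the words of least weight are concentrated almost entirely in one coordinate. Such words cannot be used to cover the remainder $jc\one$ in the preceding proof.

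Choose an integer $c\geq2n^2$ coprime to $s$, such that $c\equiv-1\pmod s$ if $s$ is odd, and $sc\equiv6\pmod8$ if $s\equiv2\pmod4$. Put $\alpha=1-sc$, so that \eqref{eq:lte} and Lemma~\ref{lm:orbit} apply. Write
\[
|\alpha^n-1|=\sigma e,
\]
where $e$ is coprime to $s$ and every prime divisor of $\sigma$ divides $s$. By \eqref{eq:lte} we have $\sigma\leq2sn$. Finally, let $q\geq2$ satisfy
\begin{equation}\label{eq:q}
q\equiv\alpha\pmod e,\qquad q\equiv1-c\pmod s .
\end{equation}
Then $e$ divides $q^n-1$. As $c$ divides both $\alpha-1$ and $e$, it divides $q-1$. The second congruence now shows that
\[
q-1=Tc,\qquad T=ts+s-1,
\]
for some integer $t\geq0$.

The element $f=x-\alpha=x+(sc-1)$ is a word of weight $sc$. It is invertible in $\Q[x]/(x^n-1)$, because $\alpha^n\neq1$. For a word $w$ put $u=f^{-1}w$, and let $\nu(w)=\sum_i\max(-u_i,0)$. We say that $w$ has
\begin{itemize}
\item \emph{type I} if all $u_i$ are non-negative integers;
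\item \emph{type II} if all $u_i$ are non-negative, but not all of them are integers;
\item \emph{type III} if some $u_i$ is negative.
\end{itemize}

\begin{lemma}\label{lm:types}
A word of type I has weight at least $sc$. A word $w$ of type II or III satisfies
\[
|w|\geq\bigl(n+ns\,\nu(w)\bigr)c .
\]
In particular $m(q,e)=sc$.
\end{lemma}

\begin{proof}
From $w=fu$ we obtain
\[
w_i=u_{i-1}-\alpha u_i,\qquad |w|=sc\sum_iu_i,\qquad \sum_{i=0}^{n-1}w_i\alpha^i=(1-\alpha^n)u_{n-1}.
\]
The last sum is divisible by $e$, since $\alpha\equiv q\pmod e$. Hence $\sigma u_{n-1}\in\Z$. As $u_{i-1}\equiv\alpha u_i\pmod\Z$, we have $\sigma u_i\in\Z$ for all $i$.

For type I we have $\sum_iu_i\geq1$, which gives the claim.

For type II the number $u_{n-1}$ is not an integer. Since $\alpha^n\equiv1\pmod\sigma$, the classes of the $u_i$ in $\Q/\Z$ run through the orbit of $u_{n-1}$ under $\alpha$, and each member of the orbit occurs equally often. Lemma~\ref{lm:orbit} gives $\sum_iu_i\geq n/s$, that is, $|w|\geq nc$. This is the claim, because $\nu(w)=0$.

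For type III put $\nu=\nu(w)$, so that $\nu\geq1/\sigma\geq1/(2sn)$. Whenever $u_i<0$, the inequality $w_i\geq0$ gives $u_{i-1}\geq(sc-1)|u_i|$. Therefore $\sum_iu_i\geq(sc-2)\nu$. As $sc-2\geq2n^2+n$, we conclude that
\[
|w|/c\geq s(2n^2+n)\nu\geq n+ns\nu .
\]
The last assertion follows from $s\leq n$ and $|f|=sc$.
\end{proof}

\begin{propn}\label{pr:exact}
For every $q\geq2$ satisfying \eqref{eq:q} we have $L(q,n,e)=nt+s-1$ and
\[
\delta(q,n,e)=n+1-s-\left\lceil\frac ns\right\rceil .
\]
If $s$ is odd, then infinitely many primes $q$ satisfy \eqref{eq:q}.
\end{propn}

\begin{proof}
The ideal $\I$ contains $sc\one$ and $Tc\one$, and $\gcd(s,T)=1$. Hence $c\one$ is a word, and $L\geq nt+s-1$ as in the proof of Proposition~\ref{pr:upper}.

Conversely, write $(q-1)\one$ as a sum of $L$ words, of which $L_1$ have type I. The corresponding vectors $u$ add up to $(T/s)\one$. Let $y_i$ be the sum of the entries $u_i$ over the summands of type I, and let $N_i$ be the sum of the numbers $\max(-u_i,0)$ over all summands. Then $y_i$ is an integer and
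\[
y_i\leq\frac Ts+N_i=t+1-\frac1s+N_i .
\]
If $h=y_i-t$ is positive, then $N_i\geq h-1+1/s\geq h/s$. Thus $y_i\leq t+sN_i$ in all cases. With $N=\sum_iN_i$ this gives
\[
L_1\leq\sum_iy_i\leq nt+sN .
\]
On the other hand, adding the inequalities of Lemma~\ref{lm:types} over all summands gives
\[
nT\geq sL_1+n(L-L_1)+nsN .
\]
Therefore
\[
nL\leq nT+(n-s)L_1-nsN\leq nT+(n-s)nt ,
\]
and so $L\leq T+(n-s)t=nt+s-1$.

By Lemma~\ref{lm:types} we have $\lfloor n(q-1)/m\rfloor=\lfloor nT/s\rfloor=nt+n-\lceil n/s\rceil$, which yields the value of $\delta$.

If $s$ is odd, then $1-c\equiv2\pmod s$ is coprime to $s$. Also $\alpha$ is coprime to $e$. The last assertion is thus a case of Dirichlet's theorem on primes in arithmetic progressions.
\end{proof}

\subsection{The proof of Theorem~\ref{th:A}}

Proposition~\ref{pr:upper} gives the upper bound, and it shows that $\delta$ is always zero for $n\leq4$. So assume that $n\geq5$, and put $h=\lceil\sqrt n\rceil\geq3$. Note that
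\[
\lfloor(\sqrt n-1)^2\rfloor=n+1-\lceil2\sqrt n\rceil .
\]
By Proposition~\ref{pr:exact} it is enough to find $s$ with $3\leq s\leq n$ and $s+\lceil n/s\rceil\leq\lceil2\sqrt n\rceil$, and to choose $s$ odd unless $n$ is an even square.

If $(h-1)^2<n\leq h(h-1)$, then $\lceil2\sqrt n\rceil=2h-1$. If $h(h-1)<n<h^2$, then $\lceil2\sqrt n\rceil=2h$. In both cases the required inequality holds for $s=h-1$ and for $s=h$. One of these two numbers is odd, and it is at least $3$. If $n=h^2$, we take $s=h$. \qed

\section{The difference for a given $q$}\label{sec:fixed}

From now on $q\geq2$ is fixed. We divide the $n$ coordinates into many levels of equal size. We then choose $e$ so that a word of least weight lies in one level, or in two adjacent levels if $q=2$. The words of least weight will not be able to fill the levels exactly, and the losses on different levels add up.

\subsection{The choice of parameters}

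For a positive integer $a$ put
\[
a_1=a,\qquad b_1=a+150,\qquad a_2=a+60,\qquad b_2=a+90 .
\]
Then $a_1+b_1=a_2+b_2=2a+150$. If $a\equiv1\pmod{30}$, these four numbers are coprime to $30$ and to each other.

\begin{lemma}\label{lm:four}
There are arbitrarily large $a\equiv1\pmod{30}$ such that none of $a_1,b_1,a_2,b_2$ divides an integer of the form $q^i$, $q^i+q^j$ or $2q^i\pm3q^j$ with $i,j\geq0$.
\end{lemma}

\begin{proof}
For a prime $h>5$ put $R_h=(q^h-1)/(q-1)$. A prime divisor of $R_h$ equals $h$ or is congruent to $1$ modulo $h$, so $R_h$ is coprime to $30$. For distinct primes $h$ the numbers $R_h$ are pairwise coprime.

We have $q^h\equiv1\pmod{R_h}$. So after multiplication by a power of $q$, each integer in the statement is congruent modulo $R_h$ to one of the same form with $0\leq i,j\leq h/2$. The latter has absolute value at most $5q^{h/2}$. It is non-zero, because $3/2$ is not an integral power of $q$. For large $h$ it is therefore not divisible by $R_h$.

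Now take four large primes $h$, and use the Chinese remainder theorem to make each of $a_1,b_1,a_2,b_2$ divisible by one of the four numbers $R_h$.
\end{proof}

Put
\[
n_0=a_1b_1a_2b_2,\qquad C=n_0(q-1),\qquad
m_0=\begin{cases}2a+150&\text{if }q\geq3,\\ 2a+149&\text{if }q=2.\end{cases}
\]
Modulo $m_0$, the integer $16C=2a(2a+300)(2a+120)(2a+180)(q-1)$ is congruent to a non-zero integer that does not depend on $a$. We may thus fix $a$ as in Lemma~\ref{lm:four} so large that
\begin{equation}\label{eq:large}
m_0\nmid C\qquad\text{and}\qquad m_0<3(a-1).
\end{equation}
The monic polynomial
\[
E(x)=\prod_{\kappa=1}^{2}\frac{(x^{a_\kappa b_\kappa}-1)(x-1)}{(x^{a_\kappa}-1)(x^{b_\kappa}-1)}\in\Z[x]
\]
divides $x^{n_0}-1$. For a positive integer $r$ we set
\[
Q=q^r,\qquad n=rn_0,\qquad e=E(Q).
\]
Then $e$ is a positive divisor of $q^n-1$. The \emph{level} of a coordinate $i$ is its residue modulo $r$, and the weight of a word $w$ \emph{on the level} $\rho$ is $\sum_{i\equiv\rho\,(r)}w_i$.

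\subsection{The words of least weight}

To a polynomial $W\in\Z[x]$ we attach two \emph{tables}. For $\kappa=1,2$, the $\kappa$-th table has its cells indexed by $\Z/a_\kappa\times\Z/b_\kappa$. Its $(i,j)$ entry is the sum of the coefficients of those $x^h$ for which $h\equiv i\pmod{a_\kappa}$ and $h\equiv j\pmod{b_\kappa}$.

\begin{lemma}\label{lm:tables}
Let $W\in\Z[x]$ have non-negative coefficients. Then $E$ divides $W$ if and only if each of the two tables of $W$ has the form $(\xi_i+\eta_j)_{i,j}$ with non-negative integers $\xi_i,\eta_j$.
\end{lemma}

\begin{proof}
The roots of $E$ are simple. Those of its $\kappa$-th factor are the products $\zeta\zeta'$ with $\zeta^{a_\kappa}=\zeta'^{\,b_\kappa}=1$ and $\zeta\neq1\neq\zeta'$. If $(t_{ij})$ is the $\kappa$-th table, then $W(\zeta\zeta')=\sum_{i,j}t_{ij}\zeta^i\zeta'^{\,j}$. By Fourier inversion, all these values vanish if and only if $t_{ij}=\xi_i+\eta_j$ for some real numbers $\xi_i,\eta_j$.

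We may normalise so that $\min_i\xi_i=0$. Then the $\eta_j$ are entries of the table, and all $\xi_i$ and $\eta_j$ are non-negative integers.
\end{proof}

\begin{lemma}\label{lm:levels}
Let $r$ be sufficiently large. Then $m(q,e)=m_0$. If $q\geq3$, every word of weight $m_0$ has all its weight on one level. If $q=2$, every word of weight $m_0$ has weight $m_0-1$ on some level $\rho$ and weight $1$ on the level $\rho+1$.
\end{lemma}

\begin{proof}
We first construct a word of weight $m_0$. For each $\kappa$, list the cells of one row and of one column of the $\kappa$-th table, beginning with the two occurrences of their common cell. Both lists have length $2a+150$. By the Chinese remainder theorem, the $l$-th terms of the two lists determine an exponent $h_l$ with $0\leq h_l<n_0$, and we have $h_1=h_2$.

Lemma~\ref{lm:tables} shows that $E$ divides $\sum_lx^{h_l}$. Hence $\sum_lx^{rh_l}$ is a word of weight $2a+150$. If $q=2$, we replace $2x^{rh_1}$ by $x^{rh_1+1}$, which lowers the weight by one. Thus $m\leq m_0$.

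Now let $w$ be any word with $|w|\leq m_0$. It meets at most $m_0$ levels. After a rotation we may therefore assume that it meets only levels $\rho$ with $0\leq\rho\leq r-r/m_0$. Put
\[
W(x)=\sum_{h=0}^{n_0-1}\ \sum_{\rho=0}^{r-1}w_{rh+\rho}\,q^\rho x^h .
\]
Then $W(Q)=w(q)$ is divisible by $E(Q)$, and $W(1)\leq m_0Q^{1-1/m_0}$.

\medskip\noindent
\textbf{Claim 1.} The polynomial $E$ divides $W$.

The remainder $R$ of $W$ on division by $E$ has integer coefficients of absolute value at most $KQ^{1-1/m_0}$, where $K$ is independent of $r$ and $w$. For large $r$ these coefficients are smaller than $Q$ in absolute value, and $|R(Q)|<E(Q)$. As $E(Q)$ divides $R(Q)$, we get $R(Q)=0$, and hence $R=0$.

\medskip
We regard $w$ as a collection of $|w|$ \emph{pieces}. The coordinate $rh+\rho$ contributes $w_{rh+\rho}$ pieces of size $q^\rho$, and in each table these lie in the cell determined by $h$. Every entry of a table of $W$ is then the sum of the sizes of the pieces in its cell.

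Write each table in the form given by Lemma~\ref{lm:tables}. By a \emph{line} we mean a row with $\xi_i>0$ or a column with $\eta_j>0$, and we call $\xi_i$ or $\eta_j$ its \emph{value}.

\medskip\noindent
\textbf{Claim 2.} In each table the lines consist of one row and one column, and their values are powers of $q$.

Every line has at least $a$ cells, and each of these contains a piece. Three lines would cover at least $3a-2>m_0$ cells, so each table has one or two lines. A line therefore has at least $a-1$ cells that lie on no other line, and the entry in each such cell is the value of the line.

By \eqref{eq:large}, a single line thus has value $q^i$ or $q^i+q^j$, and if there are two lines then both values are powers of $q$. For the $\kappa$-th table this leaves two cases:
\begin{itemize}
\item[(i)] there is one line or a pair of parallel lines, and $W(1)=\ell X$, where $\ell\in\{a_\kappa,b_\kappa\}$ and $X$ has the form $q^i$ or $q^i+q^j$;
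\item[(ii)] the lines are a row and a column, and $W(1)=a_\kappa q^i+b_\kappa q^j$.
\end{itemize}
Suppose that (i) holds for one table, so that $\ell$ divides $W(1)$. The two side lengths of the other table are coprime to $\ell$. Up to order and signs, they are congruent to $60$ and $90$ modulo $\ell$. Computing $W(1)$ from the other table, we find that $\ell$ divides an integer of the form $q^i$, $q^i+q^j$ or $30(2q^i\pm3q^j)$. Since $\ell$ is coprime to $30$, this contradicts Lemma~\ref{lm:four}. The claim follows.

\medskip
Each table now has exactly $2a+149$ non-zero entries, and the entry in the common cell of its two lines has the form $q^i+q^j$.

Let $q=2$. As $|w|\leq2a+149$, each of these cells contains exactly one piece. So $2^i+2^j$ is a power of $2$, which forces $i=j$. There are then $m_0-1$ pieces of size $2^i$ and one piece of size $2^{i+1}$, as required.

Let $q\geq3$. Then $q^i+q^j$ is not a power of $q$, so the common cell contains at least two pieces. It follows that $|w|=m_0$, that the common cell contains exactly two pieces, of sizes $q^i$ and $q^j$, and that every other non-empty cell contains one piece. Thus the $\kappa$-th table shows that $w$ consists of $a_\kappa$ pieces of one size and $b_\kappa$ pieces of one size, where the two sizes may coincide. This holds for both values of $\kappa$, and $\{a_1,b_1\}\neq\{a_2,b_2\}$. Hence all pieces have the same size.
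\end{proof}

\subsection{The proof of Theorem~\ref{th:B}}

Let $r$ be large enough for Lemma~\ref{lm:levels}, so that $m=m_0$, and write $(q-1)\one$ as a sum of $L$ words. This vector has weight $C$ on every level. Let $y_\rho$ be the number of summands of weight $m$ that have weight at least $m-1$ on the level $\rho$. Let $g_\rho\geq0$ be the total weight on the level $\rho$ of the summands of weight greater than $m$, and put $g=\sum_\rho g_\rho$. We show that $g\geq r/4$.

If $q\geq3$, then $g_\rho=C-my_\rho$. This is non-zero by \eqref{eq:large}, so $g\geq r$.

If $q=2$, then $g_\rho=C-(m-1)y_\rho-y_{\rho-1}$. The integers $z_\rho=my_\rho-C$ satisfy
\[
(m-1)z_\rho+z_{\rho-1}=-mg_\rho .
\]
They are non-zero by \eqref{eq:large}, and $|z_\rho|\leq C$ because $0\leq y_\rho\leq C/(m-1)$. If $g_\rho=g_{\rho-1}=g_{\rho-2}=g_{\rho-3}=0$, then
\[
|z_{\rho-4}|=(m-1)^4|z_\rho|\geq(2a+148)^4>n_0=C,
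\]
which is impossible. So any four cyclically consecutive levels include one with $g_\rho\geq1$, and $g\geq r/4$.

In both cases we conclude that
\[
L\leq\frac{rC-g}{m}+\frac{g}{m+1}\leq\frac{rC}{m}-\frac{r}{4m(m+1)}
=\left(1-\frac1{4C(m+1)}\right)\frac{n(q-1)}{m}.
\]
By Lemma~\ref{lm:words}, the theorem holds with $\varepsilon=1/(4C(m_0+1))$. \qed

\end{document}
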